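# A short proof of the Glorieux–Monclair dimension theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Glorieux and Monclair proved that the critical exponent of an $\mathbb H^{p,q}$-convex cocompact group equals the pseudo-Riemannian Hausdorff dimension of its limit set, and is at most $p-1$. We prove this directly from the definitions, without constructing a measure. One linear estimate turns any efficient cover of the limit set into a bound on the Poincaré series. The same estimate gives an elementary proof of their rigidity theorem, in every signature.

## 1. Introduction

### Definitions and statements

Let $V=\mathbb R^p\oplus\mathbb R^{q+1}$, with Euclidean norm $|\cdot|$. Write $v=(v_+,v_-)$ and put
$$b(u,v)=u_-\cdot v_- -u_+\cdot v_+,\qquad Q(v)=-b(v,v).$$
Thus $Q$ is the standard form of signature $(p,q+1)$. The space $\mathbb H^{p,q}\subset\mathbb P(V)$ is defined by $b(v,v)>0$, and its boundary by $b(v,v)=0$.

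Following Danciger, Guéritaud and Kassel [DGK], a discrete group $\Gamma\subset \mathrm{PO}(p,q+1)$ is *$\mathbb H^{p,q}$-convex cocompact* if it acts properly discontinuously and cocompactly on a closed set $\Omega\subset\mathbb H^{p,q}$ with nonempty interior such that:

- the closure $\overline\Omega\subset \mathbb P(V)$ is contained and convex in an affine chart;
- the set $\partial_i\Omega=\overline\Omega\cap\partial\mathbb H^{p,q}$ contains no nontrivial segment.

The *limit set* $\Lambda$ is the accumulation set of an orbit in $\Omega$. Let $C(\Lambda)$ be the intersection of its convex hull with $\mathbb H^{p,q}$. As in [GM], we fix a base point $o\in C(\Lambda)$, so this set is assumed nonempty. The group may be elementary or reducible, and may have torsion.

Represent points of $\mathbb H^{p,q}$ by vectors with $b(x,x)=1$. The pseudo-distance and the critical exponent are
$$d_{\mathbb H^{p,q}}(x,y)=\operatorname{arccosh}\max(1,|b(x,y)|),$$
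$$\delta=\limsup_{R\to\infty}\frac1R\log\#\{\gamma\in\Gamma: d_{\mathbb H^{p,q}}(o,\gamma o)\le R\}.$$
For $\xi,\eta\in\Lambda$ and $r>0$, put
$$d(\xi,\eta)=\left|\frac{b(\xi,\eta)}{2\,b(o,\xi)\,b(o,\eta)}\right|^{1/2},\qquad B(\xi,r)=\{\eta\in\Lambda:d(\xi,\eta)\le r\}.$$
For $s>0$, call a subset of $\Lambda$ *$s$-null* if it has countable covers by balls $B(\xi_i,r_i)$ with $\sum r_i^s$ arbitrarily small. The pseudo-Riemannian Hausdorff dimension of [GM] is
$$\operatorname{Hdim}_{p,q}(\Lambda)=\inf\{s>0:\Lambda\text{ is $s$-null}\}.$$
We write $\operatorname{Hdim}$ for ordinary Hausdorff dimension.

**Theorem A** ([GM, Theorem 1.2]). *For every $\mathbb H^{p,q}$-convex cocompact group,*
$$\delta=\operatorname{Hdim}_{p,q}(\Lambda)\le\operatorname{Hdim}(\Lambda)\le p-1.$$

Call $\Gamma$ *Fuchsian* if it acts properly discontinuously and cocompactly on a totally geodesic copy of $\mathbb H^p$.

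**Theorem B.** *Let $p\ge2$. An $\mathbb H^{p,q}$-convex cocompact group has $\delta=p-1$ if and only if it is Fuchsian.*

The second main result of [GM] is the case of Theorem B in which $(p,q)=(2,1)$ and $\Lambda$ is a circle.

### Previous proofs

For $q=0$, Theorem A is due to Sullivan [S], and the proof in [GM] adapts his method. It develops a coarse triangle inequality, Busemann functions and shadows. It then constructs a Patterson–Sullivan density, shows that it has no atoms, and proves a shadow lemma, Ahlfors regularity and a covering lemma for $d$. It also uses the Gromov hyperbolicity of $\Gamma$.

The shortest later route we know is that of Glorieux, Monclair and Tholozan [GMT]. They recover $\delta\le\operatorname{Hdim}(\Lambda)$ from Hilbert geometry and Coornaert's theorem [C]. That theorem is itself the dimension formula for Gromov hyperbolic spaces, proved with Patterson–Sullivan measures. Dey–Kapovich [DK] and Dey–Kim–Oh [DKO] prove dimension formulas for general Anosov groups, again using these measures. For Kleinian groups, Bishop and Jones [BJ] avoid Patterson's construction, but build another measure in its place.

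The proof of rigidity in [GM] uses Bowen–Margulis measures, subadditive ergodic theory and geodesic currents. Collier, Tholozan and Toulisse [CTT] extended the result to maximal surface group representations in $\mathrm{SO}(2,q+1)$. Mazzoli and Viaggi [MV, Theorem 4] proved it for fundamental groups of closed orientable $p$-manifolds. They use the maximal submanifolds of Seppi–Smith–Toulisse and the entropy rigidity theorem of Ledrappier–Wang. Kim and Zimmer [KZ, Theorem 11.1] prove a related result for Anosov groups with Lipschitz limit sets, under irreducibility assumptions.

### What is new

The contribution is the proofs. The proof of Theorem A (Sections 2 and 3) uses only bilinearity, compactness and counting. It needs no measure on $\Lambda$, no triangle inequality for either pseudo-distance, and no hyperbolicity or Anosov property. It quotes no result from the papers above.

The proof of Theorem B (Section 4) adds textbook real analysis: Rademacher's theorem, the $5r$-covering lemma, Lebesgue's density theorem and the Poisson kernel. It needs no topological assumption on $\Gamma$ or $\Lambda$. We do not reprove the further results of [GM] on conformal densities and Cauchy hypersurfaces.

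Several ideas are borrowed. Proposition 3 is the classical easy half of Sullivan's theorem. Proposition 4 adapts to the Poincaré series the idea of iterating a single efficient cover, used by McLaughlin [M] and Falconer [F] for quasi-self-similar sets. The Lipschitz graph argument is standard and appears in [GM]. Lemma 6 is a zooming argument in the spirit of Tukia [T], and the visual measure argument at the end is due to Ahlfors [A].

## 2. The cone over the limit set

The set $\overline\Omega$ is the projectivization of a closed convex cone $\widetilde\Omega\subset V$ containing no line. Each element of $\Gamma$ has exactly one lift to $\mathrm O(p,q+1)$ preserving $\widetilde\Omega$. We let $\Gamma$ act on $V$ through these lifts, and represent points of $\overline\Omega$ by vectors in $\widetilde\Omega$. Let $K\subset\widetilde\Omega$ be the convex cone generated by $\Lambda$.

The following facts are standard. We prove them for completeness.

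**Lemma 1.**

(a) *If $\xi,\eta$ are distinct points of $\partial_i\Omega$, then $b(\xi,\eta)>0$.*

(b) *The accumulation set of every orbit in $\Omega$ is $\partial_i\Omega$. Thus $\Lambda=\partial_i\Omega$.*

(c) *If $x,v\in K\setminus\{0\}$ and $b(x,x)>0$, then $b(x,v)>0$.*

*Proof.* (a) By convexity, $2b(\xi,\eta)=b(\xi+\eta,\xi+\eta)\ge0$. Equality would put the segment from $\xi$ to $\eta$ in $\partial_i\Omega$.

(b) By properness, an orbit $\Gamma z$ accumulates only in $\partial_i\Omega$. Conversely, any $\xi\in\partial_i\Omega$ is a projective limit of points $\gamma_kz_k$, with $z_k$ in a compact subset of $\Omega$. The $\gamma_k$ leave every finite set, so a subsequence of $\gamma_kz$ converges projectively to some $\eta\in\partial_i\Omega$. The numbers $b(\gamma_kz_k,\gamma_kz)=b(z_k,z)$ are bounded, while the norms of both vectors tend to infinity. Hence $b(\xi,\eta)=0$, and $\eta=\xi$ by (a).

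(c) Write $x$ and $v$ as positive combinations of points of $\Lambda$. At least two distinct points occur in $x$, because $b(x,x)>0$. Now expand $b(x,v)$ and use (a). ∎

Since $\Lambda$ is compact and invariant, $K$ is closed and invariant. So $C(\Lambda)$ is a closed invariant subset of $\Omega$, and $\Gamma$ acts cocompactly on it.

Let $D$ be a compact subset of $\{x\in K:b(x,x)>0\}$. By (c), the function $b(x,v)/b(o,v)$ is positive and continuous on the compact set $D\times\mathbb P(K)$. So there is $A\ge1$ such that
$$A^{-1}b(o,v)\le b(x,v)\le A\,b(o,v)\qquad(x\in D,\ v\in K).\tag{1}$$

Put
$$\|\gamma\|=b(o,\gamma o)>0,\qquad N(T)=\#\{\gamma\in\Gamma:\|\gamma\|\le T\}.$$
By (c), $b(o,v)$ is comparable to $|v|$ on $K$, so properness makes $N(T)$ finite. The condition $d_{\mathbb H^{p,q}}(o,\gamma o)\le R$ means $\|\gamma\|\le\cosh R$. Therefore
$$\delta=\limsup_{T\to\infty}\frac{\log N(T)}{\log T}.$$
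By (1) and invariance of $b$, a change of base point changes $\|\gamma\|$ and $d$ by bounded factors. So neither $\delta$ nor $\operatorname{Hdim}_{p,q}(\Lambda)$ depends on $o$.

From now on, **normalize every $\xi\in\Lambda$ by $b(o,\xi)=1$.** Then $\Lambda$ is a compact subset of an affine chart, and
$$d(\xi,\eta)^2=\tfrac12b(\xi,\eta)=\tfrac14Q(\xi-\eta)\le\tfrac14|\xi-\eta|^2.\tag{2}$$

## 3. Proof of Theorem A

**Lemma 2.** *There is $A\ge1$ such that, for all $\xi\in\Lambda$ and $0<r\le1$, some $g=g_{\xi,r}\in\Gamma$ satisfies*
$$A^{-1}b(go,v)\ \le\ r\,b(o,v)+r^{-1}b(\xi,v)\ \le\ A\,b(go,v)\qquad\text{for all }v\in K.\tag{3}$$

*Proof.* By cocompactness, the set $\{x\in K:2\le b(x,x)\le3\}$ is the union of the translates of a compact subset $D$. It contains $x=ro+r^{-1}\xi$, because $b(x,x)=2+r^2$. Choose $g$ with $g^{-1}x\in D$, and apply (1) to $g^{-1}x$ and $g^{-1}v$. ∎

**Proposition 3.** *If $s>\delta$, then $\Lambda$ is $s$-null.*

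*Proof.* Fix $r\in(0,1]$. Taking $v=o$ in (3) gives $\|g_{\xi,r}\|\le2A/r$. So the map $\xi\mapsto g_{\xi,r}$ takes at most $N(2A/r)$ values.

Suppose $g_{\xi,r}=g_{\eta,r}=g$. Apply (3) with $v=\eta$, first for $\xi$ and then for $\eta$:
$$r^{-1}b(\xi,\eta)\le A\,b(go,\eta)\le A^2r.$$
Hence $d(\xi,\eta)\le Ar$. Thus $\Lambda$ is covered by at most $N(2A/r)$ balls of radius $Ar$. Since $s>\delta$, we have $N(2A/r)(Ar)^s\to0$ as $r\to0$. ∎

**Proposition 4.** *If $s>0$ and $\Lambda$ is $s$-null, then $\delta<s$.*

*Proof.* Cover $\Lambda$ by balls $B(\xi_i,r_i)$ such that the numbers $\lambda_i=4Ar_i$ satisfy $\sum\lambda_i^s<1$. In particular $r_i<\lambda_i<1$. By (2), the ball $B(\xi_i,r_i)$ lies in the open set
$$U_i=\{[v]\in\mathbb P(K):b(\xi_i,v)<3r_i^2\,b(o,v)\}.$$
Keep finitely many $U_i$ that still cover $\Lambda$. Then choose $t\in(0,s)$ such that $\theta=\sum\lambda_i^t<1$.

The orbit of $o$ accumulates only on $\Lambda$. So for every $\gamma$ outside a finite set $\Phi$, the point $\gamma o$ lies in some $U_i$. With $g_i=g_{\xi_i,r_i}$, estimate (3) then gives
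$$\|g_i^{-1}\gamma\|=b(g_io,\gamma o)\le A(r_i+3r_i)\,b(o,\gamma o)=\lambda_i\|\gamma\|.$$
In particular,
$$\|g_i^{-1}\gamma\|\le\|\gamma\|\qquad\text{and}\qquad\|\gamma\|^{-t}\le\lambda_i^t\,\|g_i^{-1}\gamma\|^{-t}.$$

Consider the finite sums $P(T)=\sum_{\|\gamma\|\le T}\|\gamma\|^{-t}$. Each map $\gamma\mapsto g_i^{-1}\gamma$ is injective, so
$$P(T)\le\sum_{\gamma\in\Phi}\|\gamma\|^{-t}+\theta P(T).$$
Since $\theta<1$, the function $P$ is bounded. Hence $N(T)\le T^tP(T)=O(T^t)$, and $\delta\le t<s$. ∎

Propositions 3 and 4 give $\delta=\operatorname{Hdim}_{p,q}(\Lambda)$.

By (2), a subset of $\Lambda$ with zero Euclidean $s$-dimensional Hausdorff measure is $s$-null. This gives $\operatorname{Hdim}_{p,q}(\Lambda)\le\operatorname{Hdim}(\Lambda)$.

Finally, each $\xi\in\Lambda$ has $|\xi_+|=|\xi_-|$, so we can write
$$\xi/|\xi_+|=(x,y)\in\mathbb S^{p-1}\times\mathbb S^q.$$
For two such points, $b(\xi,\xi')\ge0$ says that $y\cdot y'\ge x\cdot x'$, that is, $|y-y'|\le|x-x'|$. Moreover $\xi=(x,y)/b(o,(x,y))$, and the denominator is bounded away from zero. So $\xi\mapsto x$ is a bi-Lipschitz map from $\Lambda$ onto a compact set $L\subset\mathbb S^{p-1}$. Hence $\operatorname{Hdim}(\Lambda)\le p-1$. This proves Theorem A. ∎

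## 4. Proof of Theorem B

Put $n=p-1\ge1$. Call $\xi\in\Lambda$ a *spacelike point* if there is a subspace $E\subset V$, positive definite for $Q$, such that
$$\operatorname{dist}(\eta-\xi,E)=o(|\eta-\xi|)\qquad\text{as }\eta\to\xi\text{ in }\Lambda.\tag{4}$$
Here $\operatorname{dist}$ is Euclidean distance. Spacelike tangent spaces are known to force rigidity when $\Lambda$ is a $C^1$ sphere of dimension $n$; see [GM2] and [B]. We need only one spacelike point, and no $C^1$ assumption.

**Lemma 5.** *If $\Lambda$ has no spacelike point, then it is $n$-null.*

*Proof.* Let $F:L\to\Lambda$ be the inverse of the bi-Lipschitz map above. Extend it, coordinate by coordinate, to a Lipschitz map $F:\mathbb S^n\to V$, with Lipschitz constant $M$. Let $L'$ be the set of points of $L$ at which $F$ is differentiable. By Rademacher's theorem, $L\setminus L'$ has measure zero, so $F(L\setminus L')$ is $n$-null. It remains to treat $F(L')$.

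Fix an integer $k\ge1$ and a point $x\in L'$. The form $Q\circ dF_x$ is not positive definite, since otherwise $F(x)$ would be spacelike with $E=\operatorname{im}dF_x$. So this form has at most $n-1$ positive eigenvalues, each at most $M^2$. Hence
$$Q(dF_xh)\le M^2|\Pi h|^2\qquad(h\in T_x\mathbb S^n),$$
where $\Pi$ is the orthogonal projection of $\mathbb R^p$ onto some $(n-1)$-dimensional subspace of $T_x\mathbb S^n$.

Write $\Delta(x,\rho)$ for a ball in $\mathbb S^n$. By (2) and differentiability at $x$,
$$4d(F(y),F(z))^2\le M^2|\Pi(y-z)|^2+o(\rho^2)$$
uniformly for $y,z\in L\cap\Delta(x,\rho)$. Choose $\rho=\rho_x\le1$ so that the error term is at most $4M^2\rho^2/k^2$.

The set $\Pi(\Delta(x,\rho))$ is covered by $k^{n-1}$ cubes of side $2\rho/k$ (a single point if $n=1$). It follows that $F(L\cap\Delta(x,\rho))$ is covered by at most $k^{n-1}$ $d$-balls of radius $M\sqrt n\,\rho/k$. The $n$th powers of their radii sum to at most $(M\sqrt n)^n\rho^n/k$.

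By the $5r$-covering lemma in $\mathbb S^n$, countably many of the balls $\Delta(x,\rho_x)$ cover $L'$ while the corresponding balls $\Delta(x,\rho_x/5)$ are disjoint. Comparing volumes bounds $\sum\rho_x^n$ over this family by a constant depending only on $n$. So $F(L')$ has a cover by $d$-balls with $\sum r_i^n=O(1/k)$. Let $k\to\infty$. ∎

**Lemma 6.** *If $\Lambda$ has a spacelike point, then $W=\operatorname{span}\Lambda$ contains no $2$-plane on which $Q$ is negative definite.*

*Proof.* Let $\xi$ and $E$ satisfy (4). There is $c>0$, and for each $\varepsilon>0$ there is $C_\varepsilon$, such that for all $\eta\in\Lambda$,
$$b(\xi,\eta)\ge c^2|\eta-\xi|^2,\qquad \operatorname{dist}(\eta-\xi,E)\le\varepsilon|\eta-\xi|+C_\varepsilon|\eta-\xi|^2.\tag{5}$$
Near $\xi$, these follow from (2), (4) and positivity of $Q$ on $E$. Away from $\xi$, they follow from compactness and Lemma 1(a).

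Put $g_r=g_{\xi,r}$, and define linear maps $Z_r:W\to V$ by
$$Z_rw=g_rw-b(o,g_rw)\,\xi.$$
Fix $\eta\in\Lambda$. Write $g_r\eta=\lambda\eta'$ with $\eta'\in\Lambda$ and $\lambda>0$, and put $h=|\eta'-\xi|$. Then $Z_r\eta=\lambda(\eta'-\xi)$. Taking $v=g_r\eta$ in (3) and using (5), we get
$$\lambda\,(r+c^2h^2/r)\le A.$$
Hence $\lambda h\le A/(2c)$ and $\lambda h^2\le Ar/c^2$. Therefore
$$|Z_r\eta|\le\frac A{2c},\qquad \operatorname{dist}(Z_r\eta,E)\le\frac{\varepsilon A}{2c}+\frac{C_\varepsilon Ar}{c^2}.$$
The set $\Lambda$ spans $W$, and $\varepsilon$ is arbitrary. So along some sequence $r\to0$, the maps $Z_r$ converge to a linear map $Z:W\to E$.

Suppose $Q$ is negative definite on a $2$-plane $W'\subset W$. Choose $w_r\in W'$ with $b(o,g_rw_r)=0$ and $Q(w_r)=-1$. Then $Z_rw_r=g_rw_r$, so $Q(Z_rw_r)=-1$. The $w_r$ lie on an ellipse, so a subsequence converges to some $w$. We obtain $Q(Zw)=-1$ with $Zw\in E$, a contradiction. ∎

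*Proof of Theorem B.* Suppose $\delta=n$. By Proposition 4, $\Lambda$ is not $n$-null. By Lemmas 5 and 6, $W$ contains no negative definite $2$-plane.

**Step 1: an invariant copy of $\mathbb H^p$.** We have $o\in W$ and $Q(o)=-1$, so $Q\ge0$ on $W_0=\{w\in W:b(o,w)=0\}$. Thus $W_0$ meets $0\oplus\mathbb R^{q+1}$ trivially, and $\dim W_0\le p$.

The quotient of $W_0$ by the kernel of $Q|_{W_0}$ is a Euclidean space. By (2), the map $\xi\mapsto\xi-o$ embeds $(\Lambda,2d)$ isometrically in its unit sphere. Since $\Lambda$ is not $n$-null, this sphere has dimension $n$, and the image of $\Lambda$ has positive Lebesgue measure.

So $W_0$ is positive definite of dimension $p$, and $W$ has signature $(p,1)$. Hence $Y=\mathbb P(W)\cap\mathbb H^{p,q}$ is a $\Gamma$-invariant totally geodesic copy of $\mathbb H^p$.

**Step 2: cocompactness.** Normalize $\partial Y$ by $b(o,\cdot)=1$, and let $\sigma$ be its round probability measure. The visual measure of $\partial Y\setminus\Lambda$ seen from $y\in Y$ is
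$$\omega(y)=\int_{\partial Y\setminus\Lambda}|b(y,\eta)|^{-n}\,d\sigma(\eta).$$
This function is continuous and $\Gamma$-invariant. If the open set $\partial Y\setminus\Lambda$ were nonempty, $\omega$ would be positive. By cocompactness it would then have a positive minimum on $C(\Lambda)$.

Let $\xi\in\Lambda$ be a Lebesgue density point, and put $y_r=(ro+r^{-1}\xi)/\sqrt{2+r^2}\in C(\Lambda)$ for $0<r\le1$. With $d$ extended to $\partial Y$ by (2),
$$\omega(y_r)\le3^{n/2}\int_{\partial Y\setminus\Lambda}\bigl(r+2d(\xi,\eta)^2/r\bigr)^{-n}\,d\sigma(\eta).$$
Fix $R>0$. On the region $d(\xi,\eta)\le Rr$, the integrand is at most $r^{-n}$ and the domain has measure $o(r^n)$. The remaining region contributes at most a constant times
$$r^n\int_{Rr}^\infty t^{-n-1}\,dt=R^{-n}/n.$$
Letting $r\to0$ and then $R\to\infty$ shows that $\omega(y_r)\to0$. Hence $\Lambda=\partial Y$. So $Y=C(\Lambda)$, and $\Gamma$ is Fuchsian.

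**The converse.** Suppose $\Gamma$ acts properly discontinuously and cocompactly on a totally geodesic copy $Y$ of $\mathbb H^p$, and fix $y\in Y$. In an orthonormal basis adapted to $Y$ and $y$, each $\gamma$ lies in $\mathrm O(p,1)\times\mathrm O(q)$, with entries bounded by $\cosh d_Y(y,\gamma y)$. So $\|\gamma\|\le Ce^{d_Y(y,\gamma y)}$.

By cocompactness and volume growth in $\mathbb H^p$, at least a positive constant times $e^{nR}$ elements satisfy $d_Y(y,\gamma y)\le R$. Hence $\delta\ge n$, and Theorem A gives equality. ∎
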